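\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\newcommand{\Grav}{\mathcal{G}\textit{rav}\,}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\MS}{\mathcal{M}^{\Sigma}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\tr}{\mathfrak{t}}
\newcommand{\Tree}{\mathsf{Tree}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sg}{sg}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
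\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title{Pure partial compactifications of $\M_{0,n}$ and the gravity operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dupont--Vallette and Alm--Petersen proved that the $k$-th cohomology group of Brown's partial compactification of $\M_{0,n}$ is pure of weight $2k$, and that the gravity operad is free with respect to planar trees. We find all the partial compactifications inside $\Mbar_{0,n}$ that are pure compatibly with the forgetful maps. They are the affine ones on which no cross-ratio is surjective, and they are indexed by the weakly compatible split systems of Bandelt and Dress. The same condition describes exactly the classes of trees over which the gravity operad is free. Over any field, each of these spaces, and in particular Brown's, has the stable motivic homotopy type of a wedge of spheres $\mathbb{G}_m^{\wedge k}$.
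\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $S$ be a set with $n\geq 3$ elements, let $\M_{0,S}$ be the moduli space of smooth genus zero curves marked by $S$, and let $\Mbar_{0,S}$ be its compactification by stable curves. By a \emph{partial compactification} we mean a Zariski open subset
$$\M_{0,S}\subset Y\subset\Mbar_{0,S}\ .$$
The boundary divisors of $\Mbar_{0,S}$ are indexed by the \emph{splits} of $S$, that is, its partitions into two parts of size at least two. Every set $\Sigma$ of splits therefore defines a partial compactification $\MS_{0,S}$, obtained by deleting the divisors that are not in $\Sigma$. When $S$ is the set of sides of a polygon and $\Sigma$ is the set of its chords, this is Brown's space $\M^\delta_{0,S}$~\cite{Bro}.

\smallskip

Let us call a smooth complex variety \emph{pure} if its $k$-th rational cohomology group is pure Tate of weight $2k$ for every $k$. Dupont and Vallette~\cite{DV}, and independently Alm and Petersen~\cite{AP}, proved that Brown's spaces are pure. These spaces are moreover sent to one another by the forgetful maps $f_T:\Mbar_{0,S}\to\Mbar_{0,T}$. Accordingly, we say that a partial compactification $Y$ is \emph{hereditarily pure} if it is pure and if every $f_T$ sends it into a pure partial compactification of $\M_{0,T}$.

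\smallskip

There is an evident obstruction to hereditary purity: the space $\Mbar_{0,4}=\PP^1$ is not pure, so no cross-ratio $Y\to\PP^1$ can be surjective. For $Y=\MS_{0,S}$, this says that $\Sigma$ does not induce all three splits on any four-element subset of $S$. Such sets of splits were introduced by Bandelt and Dress~\cite{BaD} in their study of finite metric spaces, and are called \emph{weakly compatible}. We show that this condition on four points controls the cohomology in every degree.

\begin{thma}
For a partial compactification $Y$ of $\M_{0,S}$, the following assertions are equivalent:
\begin{enumerate}[(i)]
\item $Y$ is hereditarily pure;
\item $Y$ is affine and no cross-ratio $Y\to\PP^1$ is surjective;
\item $Y=\MS_{0,S}$ for a weakly compatible set of splits $\Sigma$.
\end{enumerate}
When they hold, the map $H^\bullet(Y;\Z)\to H^\bullet(\M_{0,S};\Z)$ is split injective. Moreover, over any field, the stable motivic homotopy type of $(\MS_{0,S})_+$ is a wedge of spheres $\mathbb{G}_m^{\wedge k}$, with $b_k(Y)$ copies of $\mathbb{G}_m^{\wedge k}$ for each $k$.
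\end{thma}

For each $n$ there is only one polygon up to relabeling, whereas the number of maximal weakly compatible systems up to relabeling grows faster than any polynomial in $n$ (Example~\ref{ex:systems}). For all the spaces of Theorem A, we also obtain:
\begin{enumerate}[--]
\item a description of the integral cohomology ring by the vanishing of residues (Corollary~\ref{cor:residues});
\item their formality, and a formula for their Betti numbers that extends the one of Bergstr\"om and Brown~\cite{BB} (Corollary~\ref{cor:betti});
\item a splitting of the integral motive, and the acyclicity of each component of the real locus (Corollary~\ref{cor:realizations}).
\end{enumerate}

Theorem A has an operadic counterpart. A split of $S$ indexes a composition map in a cyclic operad. Given a class $\K$ of pairs $(S,\Sigma)$ with suitable closure properties (Definition~\ref{def:admissible}), we define \emph{$\K$-operads} by retaining only the compositions indexed by $\Sigma$. Cyclic operads and the dihedral operads of~\cite{DV} are two instances. Getzler's gravity operad~\cite{Get} is free in the second sense by~\cite[Theorem B]{DV}, and the Jacobi identity prevents it from being free in the first. The Jacobi identity turns out to be the only obstruction.

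\begin{thmb}
Let $\K$ be an admissible class. The rational gravity operad is free as a $\K$-operad if and only if every member of $\K$ is weakly compatible. In that case, its space of generators in arity $(S,\Sigma)$ and degree $k$ is isomorphic to $H_{k+n-3}(\MS_{0,S};\Q)$.
\end{thmb}

If the symmetries are discarded, freeness holds over $\Z$. For polygons, we get canonical isomorphisms with free operads, over $\Z$ with the cyclic symmetries and over $\Z[\frac12]$ with the dihedral ones (Corollary~\ref{cor:brown}). We do not know whether it is necessary to invert $2$. The degree zero part of Theorem B extends the theorem of Salvatore and Tauraso~\cite{ST} on the Lie operad.

\smallskip

One may ask what happens when the word ``hereditarily'' is removed from Theorem A. We do not classify all the pure spaces $\MS_{0,S}$. We prove instead that they cannot be described by excluding configurations on subsets of $S$, nor by excluding configurations of a bounded number of splits.

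\begin{thmc}\leavevmode
\begin{enumerate}
\item Every set of splits of $S$ is induced by a set $\widetilde\Sigma$ of splits of a larger set $\widetilde S$ such that $\M^{\widetilde\Sigma}_{0,\widetilde S}$ is pure.
\item For every $m$, there is a pair $(S,\Sigma)$ such that $\MS_{0,S}$ is not pure, although $\M^{\Sigma'}_{0,S}$ is pure for every subset $\Sigma'\subset\Sigma$ with at most $m$ elements.
\end{enumerate}
\end{thmc}

Let us compare our method with earlier work. The proof in~\cite{DV} uses a filtration on chord diagrams together with pullbacks along forgetful maps. Those in~\cite{AP} use an explicit basis of chord diagrams and a sequence of blow-ups. For a polygon, the forgetful maps retract Brown's space onto each of its boundary strata; Brown and Dupont~\cite{BrD} made systematic use of these retractions to regularize string amplitudes. For a general weakly compatible system there are no chord diagrams, and the forgetful maps land in spaces that are strictly larger than the strata. We overcome this by an induction which shows that the missing classes are generated in degree one, and by a combinatorial lemma which lets us extend the degree one classes. The argument does not use the results of~\cite{DV,AP}. We also mention that Carr~\cite{Car} studied the top cohomology of some affine partial compactifications, and that Devadoss and Petti~\cite{DP} related the split systems coming from polygons to the real points of $\Mbar_{0,n}$.

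\subsection*{Layout.} Section~\ref{sec:splits} contains the combinatorics of splits and the definition of $\K$-cooperads. Section~\ref{sec:moduli} gathers the geometric background. The equivalence in Theorem A is proved in Section~\ref{sec:purity}, Theorem B in Section~\ref{sec:cofree}, the motivic part of Theorem A in Section~\ref{sec:motivic}, and Theorem C in Section~\ref{sec:limits}.

\subsection*{Conventions.} Sets of marked points have at least three elements. Outside Section~\ref{sec:motivic}, varieties are complex and $H^\bullet$ denotes singular cohomology with \emph{integer} coefficients; weights refer to rational cohomology. For an invertible function $u$, we write $\omega_u\in H^1$ for the pullback by $u$ of the standard generator of $H^1(\C^\times)$.

\section{Split systems and their cooperads}\label{sec:splits}

This section is combinatorial. We recall the notion of weak compatibility, prove the lemma on quartets on which the paper rests, and define the cooperads that appear in Theorem B.

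\subsection{Splits and trees}

\begin{defi}[Splits and traces] Let $S$ be a finite set.
\begin{enumerate}[--]
\item A \emph{split} of $S$ is an unordered partition $c=A|B$ of $S$ into two \emph{sides} of cardinality at least $2$. A \emph{split system} on $S$ is a set $\Sigma$ of splits.
\item Two splits $A|B$ and $P|P'$ \emph{cross} if the four sets $A\cap P$, $A\cap P'$, $B\cap P$, $B\cap P'$ are non-empty. Otherwise they are \emph{compatible}.
\item A split \emph{displays} $P|P'$, for disjoint subsets $P,P'\subset S$, if one of its sides contains $P$ and the other contains $P'$.
\item The \emph{trace} $\Sigma_T$ of $\Sigma$ on $T\subset S$ is the set of splits of $T$ displayed by some member of $\Sigma$.
\end{enumerate}
\end{defi}

A \emph{quartet} is a subset of $S$ with four elements. It has three splits.

\begin{defi}[Weak compatibility~\cite{BaD}]
A split system $\Sigma$ is \emph{weakly compatible} if $|\Sigma_Q|\leq 2$ for every quartet $Q$.
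\end{defi}

This property passes to subsets of $\Sigma$ and to traces.

A set $\tr$ of pairwise compatible splits is the same thing as a tree with leaves labeled by $S$ and with internal vertices of valence at least three; the splits correspond to the internal edges. We write $\Tree(\Sigma)$ for the set of trees $\tr\subset\Sigma$, including the empty one. Let $V(\tr)$ be the set of internal vertices of $\tr$ and let $E(v)$ be the set of edges at $v\in V(\tr)$. There is a surjection $S\to E(v)$ sending a leaf to the edge that points towards it. We let $\Sigma(v)$ be the set of splits of $E(v)$ whose preimage belongs to $\Sigma$. Taking preimages identifies $\bigsqcup_v\Sigma(v)$ with the set of splits in $\Sigma\setminus\tr$ that are compatible with all of $\tr$.

If $T\subset S$ contains exactly one point in each fiber of $S\to E(v)$, then the bijection $T\simeq E(v)$ gives an inclusion
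\begin{equation}\label{eq:inclusion}
\Sigma(v)\subset\Sigma_T\ .
\end{equation}
In particular, $\Sigma(v)$ is weakly compatible if $\Sigma$ is.

\begin{ex}\label{ex:systems} The following systems are weakly compatible.
\begin{enumerate}
\item The set $\Sigma(\delta)$ of chords of a polygon $\delta$ with set of sides $S$. Here \eqref{eq:inclusion} is always an equality.
\item The union of any two trees, since a tree displays at most one split of each quartet.
\item The octahedral system $\{123|456,\ 234|561,\ 345|612,\ 135|246\}$. Indeed, every quartet contains one of the pairs $14$, $25$, $36$, and these pairs are separated by all four splits. This system is not contained in any $\Sigma(\delta)$, because a hexagon has only three long chords.
\item Let $n\geq5$. For a graph $\Gamma$ on $S$, consider the splits $e|(S\setminus e)$, where $e$ runs over the edges. They are weakly compatible if and only if $\Gamma$ has no triangle and no vertex of degree at least three. Take for $\Gamma$ a disjoint union of cycles of length at least $4$ that covers $S$. No edge can be added to $\Gamma$, so $\Gamma$ can be read off from any weakly compatible system containing these splits. Hence the number of maximal weakly compatible systems, up to relabeling, is at least the number of partitions of $n$ into parts of size at least $4$.
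\end{enumerate}
\end{ex}

\subsection{Isolating quartets}

The first part of the next lemma goes back to Bandelt and Dress~\cite{BaD}. The second part is the refinement that we need.

\begin{lem}\label{lem:quartet}
Let $\Sigma$ be weakly compatible and let $d\in\Sigma$.
\begin{enumerate}
\item Some split of some quartet is displayed by $d$ and by no other member of $\Sigma$.
\item If $c\in\Sigma$ crosses $d$, this quartet can be chosen with one point in each of the four intersections of a side of $c$ with a side of $d$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $d=P|P'$. For a split $q$ of a quartet, let $N(q)$ be the set of members of $\Sigma$ that display $q$.

(1) Choose distinct points $a,b\in P$ and $a',b'\in P'$ such that $N=N(ab|a'b')$ has minimal cardinality. Suppose that $N$ contains a split $e\neq d$. After exchanging $P$ and $P'$ if necessary, there is $x\in P$ such that $e$ displays $ab|xa'b'$. Neither $N(xb|a'b')$ nor $N(ax|a'b')$ contains $e$, so by minimality neither is contained in $N$. Hence some $f\in\Sigma$ displays $xb|aa'b'$ and some $g\in\Sigma$ displays $ax|ba'b'$. Then $e,f,g$ display the three splits of $\{a,b,x,a'\}$, a contradiction.

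(2) Write $c=A|B$. This time, minimize the cardinality of $N=N(ab|a'b')$ over
$$a\in A\cap P,\qquad b\in B\cap P,\qquad a'\in A\cap P',\qquad b'\in B\cap P'\ .$$
Suppose that $N$ contains $e\neq d$. After exchanging $P$ with $P'$ and $A$ with $B$ if necessary, there is $x\in A\cap P$ such that $e$ displays $ab|xa'b'$. The set $N(xb|a'b')$ does not contain $e$, so by minimality it is not contained in $N$. Hence some $f\in\Sigma$ displays $xb|aa'b'$. Now $c$, $e$ and $f$ display $ax|bb'$, $ab|xb'$ and $xb|ab'$ respectively, a contradiction.
\end{proof}

\subsection{Cooperads over a class of split systems}

\begin{defi}[Admissible class]\label{def:admissible}
A class $\K$ of pairs $(S,\Sigma)$ is \emph{admissible} if it is stable under bijections, under traces, and under the operations $(S,\Sigma)\mapsto(E(v),\Sigma(v))$ for $v$ a vertex of a tree in $\Tree(\Sigma)$.
\end{defi}

We view $\K$ as a groupoid, whose morphisms are the bijections that preserve the split systems. A \emph{$\K$-module} is a functor $\mathcal{X}$ from $\K$ to graded $\Q$-vector spaces. We set
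$$\mathbb{T}^c_\K\mathcal{X}(S,\Sigma):=\bigoplus_{\tr\in\Tree(\Sigma)}\mathcal{X}(\tr)\ ,\qquad \mathcal{X}(\tr):=\bigotimes_{v\in V(\tr)}\mathcal{X}(E(v),\Sigma(v))\ .$$
A tree in $\Tree(\Sigma)$ containing $\tr$ amounts to a tree in $\Tree(\Sigma(v))$ for each $v\in V(\tr)$. Summing over all the subsets of a tree therefore makes $\mathbb{T}^c_\K$ a comonad, as in the dihedral case~\cite[Section 1]{DV}.

\begin{defi}[$\K$-cooperad]
A \emph{$\K$-cooperad} is a coalgebra over $\mathbb{T}^c_\K$, that is, a $\K$-module $\mathcal{C}$ with coassociative decomposition maps $\Delta_\tr:\mathcal{C}(S,\Sigma)\to\mathcal{C}(\tr)$ for $\tr\in\Tree(\Sigma)$, where $\Delta_\varnothing$ is the identity. The dual notion is that of a \emph{$\K$-operad}.
\end{defi}

A morphism of $\K$-modules $\pi:\mathcal{C}\to\mathcal{X}$ induces a morphism of $\K$-cooperads
\begin{equation}\label{eq:Theta}
\Theta=\Big(\big({\textstyle\bigotimes_v}\pi\big)\circ\Delta_\tr\Big)_{\tr}\ :\ \mathcal{C}\longrightarrow\mathbb{T}^c_\K\mathcal{X}\ .
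\end{equation}
We say that $\mathcal{C}$ is \emph{cofree} on $\mathcal{X}$ if $\Theta$ is an isomorphism for some $\pi$. In finite dimension, this means that the dual operad is free on the dual of $\mathcal{X}$.

\begin{ex}
The pairs $(S,\{\text{all splits of }S\})$ form an admissible class, whose cooperads are the cyclic cooperads. The pairs $(S,\Sigma(\delta))$ form another, whose cooperads are the dihedral cooperads. The weakly compatible systems form a third. Any cyclic cooperad $\mathcal{C}$ has an underlying $\K$-cooperad, given by $\mathcal{C}(S,\Sigma)=\mathcal{C}(S)$.
\end{ex}

\section{Partial compactifications and the gravity cooperad}\label{sec:moduli}

We list the standard properties of the moduli spaces that will be used, and record two elementary facts about their cohomology.

\subsection{The moduli spaces $\Mbar_{0,S}$}

The following facts hold over any field; see~\cite{Knu,Kee,GHP}.
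\begin{enumerate}[(M1)]
\item The variety $\Mbar_{0,S}$ is smooth and projective of dimension $n-3$. The complement of $\M_{0,S}$ is a simple normal crossing divisor with one component $D_c$ for each split $c$. A family of components has a common point if and only if the splits form a tree $\tr$. The intersection is then $\Mbar(\tr)\cong\prod_v\Mbar_{0,E(v)}$, with open stratum $\M(\tr)\cong\prod_v\M_{0,E(v)}$.
\item For $T\subset S$ and a split $e$ of $T$, the divisor $f_T^*D_e$ is the sum of the $D_c$ such that $c$ displays $e$.
\item If $T$ contains exactly one point in each fiber of $S\to E(v)$, then the restriction of $f_T$ to $\Mbar(\tr)$ is the projection $\mathrm{pr}_v$ onto $\Mbar_{0,E(v)}\cong\Mbar_{0,T}$.
\item The product of the maps $f_Q$ over all quartets $Q$ is a closed immersion.
\end{enumerate}

An ordering $(q_0,q_1,q_\infty)$ of the three splits of a quartet $Q$ determines an isomorphism $\Mbar_{0,Q}\cong\PP^1$ sending the three boundary points to $0,1,\infty$. We call its composite with $f_Q$ the \emph{cross-ratio} attached to $(q_0,q_1,q_\infty)$.

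The space $\M_{0,S}$ is the complement of the hyperplanes $t_i=0$, $t_i=1$, $t_i=t_j$ in $\A^{n-3}$. Its cohomology ring is torsion-free and is generated by the classes $\omega_u$ of the cross-ratios. Thus $\M_{0,S}$ is pure, and its Poincar\'e polynomial is $P_n(t)=\prod_{j=2}^{n-2}(1+jt)$; see~\cite{Arn,Get}.

\subsection{The moduli spaces $\MS_{0,S}$}

\begin{defi}[The moduli space of a split system]
For a split system $\Sigma$ on $S$, we set
$$\MS_{0,S}:=\Mbar_{0,S}\setminus\bigcup_{c\notin\Sigma}D_c=\bigsqcup_{\tr\in\Tree(\Sigma)}\M(\tr)\ .$$
\end{defi}

We often abbreviate it to $\MS$. The closure of $\M(\tr)$ in $\MS$ is
\begin{equation}\label{eq:product}
\MS(\tr)\cong\prod_{v\in V(\tr)}\M^{\Sigma(v)}_{0,E(v)}\ ,
\end{equation}
and we write $\MS(c)$ for the divisor $\MS(\{c\})$. By (M2), the forgetful map restricts to $f_T:\MS_{0,S}\to\M^{\Sigma_T}_{0,T}$.

\begin{lem}\label{lem:poincare}
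If $\MS$ is pure, its Poincar\'e polynomial is
\begin{equation}\label{eq:poincare}
\sum_{\tr\in\Tree(\Sigma)}(-t)^{|\tr|}\prod_{v\in V(\tr)}P_{|E(v)|}(t)\ .
\end{equation}
\end{lem}

\begin{proof}
By Poincar\'e duality, a pure variety of dimension $d$ with Poincar\'e polynomial $P$ has Hodge--Deligne polynomial $q^dP(-1/q)$, where $q$ is the class of $\A^1$. The Hodge--Deligne polynomial is additive over the strata $\M(\tr)$, which are pure and of codimension $|\tr|$. It remains to put $t=-1/q$.
\end{proof}

\subsection{Residues}

\begin{lem}\label{lem:gysin}
Let $Y$ be a smooth variety and let $u$ be a regular function whose zero scheme is a smooth divisor $Z$. If $H^\bullet(Y)\to H^\bullet(Z)$ is surjective, then the sequence
$$0\to H^k(Y)\to H^k(Y\setminus Z)\xrightarrow{\ \Res\ }H^{k-1}(Z)\to0$$
is exact for every $k$, and $H^\bullet(Y\setminus Z)=H^\bullet(Y)+\omega_u\,H^\bullet(Y)$.
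\end{lem}

\begin{proof}
For $\alpha\in H^\bullet(Y)$ we have $\Res(\omega_u\,\alpha)=\alpha_{|Z}$. So $\Res$ maps $\omega_u\,H^\bullet(Y)$ onto $H^\bullet(Z)$, and both claims follow from the Gysin long exact sequence.
\end{proof}

The \emph{cyclic gravity cooperad}~\cite{Get} is given, with the conventions of~\cite[Section 2]{DV}, by
$$\Grav(S)=\det(S)\otimes H^{\bullet+n-3}(\M_{0,S})(-1)\ .$$
Its decomposition map $\Delta_\tr$ is the iterated residue $\Res_\tr:H^\bullet(\M_{0,S})\to H^{\bullet-|\tr|}(\M(\tr))$, multiplied by a sign on each K\"unneth component of the target. The values of these signs will not matter. This definition makes sense over $\Z$, and the gravity operad is its linear dual.

\section{Weakly compatible systems give pure spaces}\label{sec:purity}

We translate Lemma~\ref{lem:quartet} into statements about regular functions, and then prove by induction that every cohomology class on a boundary divisor of $\MS$ extends to $\MS$. Up to the end of Section~\ref{sec:induction}, the system $\Sigma$ is weakly compatible.

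\subsection{Equations for the boundary divisors}

For a polygon, the functions in the next lemma are Brown's dihedral coordinates~\cite{Bro}. In general, we must allow $u_{d,c}$ to depend on $c$.

\begin{lem}\label{lem:equations}
For every $d\in\Sigma$, there is a regular function $u_d$ on $\MS$ with divisor $\MS(d)$. If $c\in\Sigma$ crosses $d$, there is such a function $u_{d,c}$ that is moreover equal to $1$ on $\MS(c)$.
\end{lem}

\begin{proof}
Let $q_0$ be a split of a quartet $Q$ as in Lemma~\ref{lem:quartet}. Let $q_\infty$ be a split of $Q$ that is not in $\Sigma_Q$, and let $q_1$ be the remaining one. By (M2), the cross-ratio attached to $(q_0,q_1,q_\infty)$ has no pole on $\MS$, and its divisor is $\MS(d)$. If $Q$ is chosen as in part (2) of Lemma~\ref{lem:quartet}, then $c$ displays a split of $Q$ other than $q_0$. This split must be $q_1$, so the cross-ratio equals $1$ on $D_c$.
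\end{proof}

\begin{prop}\label{prop:affine}
The variety $\MS$ is affine.
\end{prop}

\begin{proof}
For each quartet $Q$, choose a split of $Q$ outside $\Sigma_Q$. Let $\Sigma^+$ be the set of all splits of $S$ that display none of the chosen ones. It is weakly compatible and contains $\Sigma$. By (M2), the space $\M^{\Sigma^+}$ is the preimage of a product of affine lines under the closed immersion (M4), so it is affine. By Lemma~\ref{lem:equations} applied to $\Sigma^+$, the space $\MS$ is the complement in $\M^{\Sigma^+}$ of a principal divisor.
\end{proof}

\subsection{Extension of invertible functions}\label{sec:extension}

Let $c=A|B$ belong to $\Sigma$, and let $v$ be the vertex of the tree $\{c\}$ that carries the leaves $A$. Choose $b\in B$ and identify $E(v)$ with $T=A\cup\{b\}$. By \eqref{eq:inclusion} and (M3), we have a commutative square
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{
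\MS(c)\ar@{^{(}->}[r]\ar[d]_{\mathrm{pr}_v}&\MS_{0,S}\ar[d]^{f_T}\\
\M^{\Sigma(v)}_{0,T}\ar@{^{(}->}[r]&\M^{\Sigma_T}_{0,T}
}}
\end{equation}
whose bottom arrow is an open immersion. For $e\in\Sigma_T\setminus\Sigma(v)$, Lemma~\ref{lem:equations} applied to $\Sigma_T$ gives a function $u_e$ on $\M^{\Sigma_T}_{0,T}$, which is invertible on $\M^{\Sigma(v)}_{0,T}$.

\begin{lem}\label{lem:extension}
For $e\in\Sigma_T\setminus\Sigma(v)$, the function $\mathrm{pr}_v^*u_e$ on $\MS(c)$ extends to an invertible function on $\MS$.
\end{lem}

\begin{proof}
Let $I$ be the set of splits $d\in\Sigma$ that display $e$. We claim that they all cross $c$. If $d\in I$ does not, then it has a side $P$ contained in $B$ or in $A$. In the first case, $P\cap T$ has at most one element, which is impossible because $e$ is a split. In the second case, $d$ is the preimage of $e$ under $S\to E(v)$, which contradicts $e\notin\Sigma(v)$.

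By (M2), the divisor of $f_T^*u_e$ on $\MS$ is $\sum_{d\in I}\MS(d)$. Hence the rational function
$$f_T^*u_e\cdot\prod_{d\in I}u_{d,c}^{-1}$$
has neither zeros nor poles on $\MS$. Each $u_{d,c}$ equals $1$ on $\MS(c)$, so its restriction to $\MS(c)$ is $\mathrm{pr}_v^*u_e$.
\end{proof}

\subsection{Extension of cohomology classes}\label{sec:induction}

We write $\omega_d$ for $\omega_{u_d}$, where $u_d$ is any function as in Lemma~\ref{lem:equations}.

\begin{thm}\label{thm:main}
Let $\Sigma$ be a weakly compatible system on $S$.
\begin{enumerate}[(a)]
\item For every $c\in\Sigma$, the restriction $H^\bullet(\MS)\to H^\bullet(\MS(c))$ is surjective.
\item For every $\Sigma'\subset\Sigma$, the restriction $H^\bullet(\MS)\to H^\bullet(\M^{\Sigma'})$ is injective. Its image and the classes $\omega_d$, for $d\in\Sigma\setminus\Sigma'$, generate the ring $H^\bullet(\M^{\Sigma'})$.
\end{enumerate}
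\end{thm}

\begin{proof}
We argue by induction on $|S|$, for all weakly compatible systems at once. There is nothing to prove if $|S|=3$. Note that (b) with $\Sigma'=\varnothing$ implies that $H^\bullet(\MS)$ is torsion-free.

Let us prove (a). The two factors of $\MS(c)$ in \eqref{eq:product} are attached to weakly compatible systems on smaller sets, so their cohomology is torsion-free. By the K\"unneth formula, the ring $H^\bullet(\MS(c))$ is generated by the classes pulled back from the factors. Since the image of $H^\bullet(\MS)$ is a subring, it is enough to show that it contains $\mathrm{pr}_v^*H^\bullet(\M^{\Sigma(v)}_{0,T})$, in the notation of Section~\ref{sec:extension}; the other factor is treated symmetrically.

We have $|T|<|S|$, so we may apply (b) to the pair $\Sigma(v)\subset\Sigma_T$. It says that $H^\bullet(\M^{\Sigma(v)}_{0,T})$ is generated by $H^\bullet(\M^{\Sigma_T}_{0,T})$ and by the classes $\omega_e$ for $e\in\Sigma_T\setminus\Sigma(v)$. The pullbacks to $\MS(c)$ of the generators of the first kind extend to $\MS$ by the square \eqref{eq:square}. Those of the second kind extend by Lemma~\ref{lem:extension}. This proves (a) for every weakly compatible system on $S$.

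By (a) and Lemma~\ref{lem:equations}, we can apply Lemma~\ref{lem:gysin} to $\MS(c)\subset\MS$. We get exact sequences
\begin{equation}\label{eq:ses}
0\to H^k(\MS)\to H^k(\M^{\Sigma\setminus\{c\}})\to H^{k-1}(\MS(c))\to0\ ,
\end{equation}
and we get (b) for $\Sigma'=\Sigma\setminus\{c\}$. The general case of (b) follows by removing the splits of $\Sigma\setminus\Sigma'$ one at a time, since all the intermediate systems are weakly compatible.
\end{proof}

\begin{coro}\label{cor:pure}
The map $H^\bullet(\MS_{0,S})\to H^\bullet(\M_{0,S})$ is split injective, and $\MS_{0,S}$ is pure.
\end{coro}

\begin{proof}
The map is injective by Theorem~\ref{thm:main}. By \eqref{eq:ses}, its cokernel is an iterated extension of free abelian groups, hence is free. Finally, a mixed Hodge substructure of $H^k(\M_{0,S};\Q)$ is pure Tate of weight $2k$.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of the equivalence in Theorem A]
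Assume $(iii)$. Then $(i)$ follows from Corollary~\ref{cor:pure} applied to $\Sigma$ and to its traces, and $(ii)$ follows from Proposition~\ref{prop:affine} and (M2).

Conversely, assume $(i)$ or $(ii)$. In both cases no cross-ratio is surjective on $Y$, because $\PP^1$ is not pure. Let $\Sigma$ be the set of splits $c$ such that $D_c$ meets $Y$. For a quartet $Q$, the image $f_Q(Y)$ contains $\M_{0,Q}$ and the boundary points indexed by $\Sigma_Q$. So $\Sigma$ is weakly compatible. We have $Y\subset\MS$, and the closed subset $Z=\MS\setminus Y$ contains no divisor. We must show that $Z$ is empty.

Under $(ii)$, the varieties $Y$ and $\MS$ are both affine, and they have the same regular functions because $\MS$ is normal. So they are equal. Under $(i)$, suppose that $Z$ is non-empty, of codimension $m\geq2$. In the exact sequence
$$H^{2m-1}(Y;\Q)\to H^{2m}_Z(\MS;\Q)\to H^{2m}(\MS;\Q)\ ,$$
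the middle term is a sum of copies of $\Q(-m)$, one for each component of $Z$ of codimension $m$. It is thus non-zero and of weight $2m$. The outer terms are pure of weights $4m-2$ and $4m$, both larger than $2m$. This is a contradiction.
\end{proof}

\section{The gravity cooperad is cofree over weakly compatible systems}\label{sec:cofree}

We deduce from Theorem~\ref{thm:main} an integral decomposition of the cohomology of $\M_{0,S}$ indexed by the trees of $\Sigma$. Theorem B follows, together with its consequences for the spaces $\MS_{0,S}$ and for polygons.

\subsection{The decomposition by residues}

For every weakly compatible $(S,\Sigma)$, Corollary~\ref{cor:pure} allows us to choose a degree-preserving additive retraction
$$\pi:H^\bullet(\M_{0,S})\to H^\bullet(\MS_{0,S})\ .$$
Taking tensor products, we get retractions $\pi_\tr:H^\bullet(\M(\tr))\to H^\bullet(\MS(\tr))$.

\begin{thm}\label{thm:decomposition}
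For every weakly compatible system $\Sigma$ and every choice of retractions, the map
$$\Theta=(\pi_\tr\circ\Res_\tr)_\tr\ :\ H^\bullet(\M_{0,S})\longrightarrow\bigoplus_{\tr\in\Tree(\Sigma)}H^{\bullet-|\tr|}(\MS(\tr))$$
is an isomorphism. The same holds with coefficients in any subring of $\Q$.
\end{thm}

\begin{proof}
Let $\tr$ and $\tr\sqcup\{c\}$ be two trees in $\Tree(\Sigma)$. Then $c$ comes from $\Sigma(v)$ for one vertex $v$ of $\tr$. So the inclusion $\MS(\tr\sqcup\{c\})\subset\MS(\tr)$ is the inclusion of a boundary divisor in the factor $v$ of \eqref{eq:product}, times the other factors. It is therefore surjective in cohomology, by Theorem~\ref{thm:main} and the K\"unneth formula.

It follows that every class $\alpha\in H^\bullet(\MS(\tr))$ extends to a class $\widetilde\alpha\in H^\bullet(\MS)$. Put
\begin{equation}\label{eq:beta}
\beta=\Big(\prod_{c\in\tr}\omega_c\Big)\,\widetilde\alpha\ \in H^\bullet(\M_{0,S})\ .
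\end{equation}
Then $\Res_\tr\beta=\pm\alpha_{|\M(\tr)}$. The class $\beta$ is defined on $\M^{\Sigma\setminus\tr}$, so its residue along every $d\in\Sigma\setminus\tr$ vanishes. Hence $\Res_{\tr'}\beta=0$ for every $\tr'\in\Tree(\Sigma)$ not contained in $\tr$. Thus $\Theta(\beta)$ equals $\pm\alpha$ modulo the summands indexed by the proper subsets of $\tr$. By induction on $|\tr|$, the map $\Theta$ is surjective.

The source and the target are free of finite rank, so it remains to compare their ranks. Let $c\in\Sigma$ and $\Sigma'=\Sigma\setminus\{c\}$. For $\tr\in\Tree(\Sigma')$, the sequence \eqref{eq:ses} and the K\"unneth formula give
$$\operatorname{rank}H^\bullet(\M^{\Sigma'}(\tr))=\operatorname{rank}H^\bullet(\MS(\tr))+\operatorname{rank}H^\bullet(\MS(\tr\sqcup\{c\}))\ ,$$
where the last term is absent if $\tr\sqcup\{c\}$ is not a tree. Summing over $\tr$, we see that the rank of the target of $\Theta$ is the same for $\Sigma$ and for $\Sigma'$. It is therefore the same as for the empty system, where the target is $H^\bullet(\M_{0,S})$.
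\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose that every member of $\K$ is weakly compatible, and consider the $\K$-module
$$\mathcal{X}(S,\Sigma)=\det(S)\otimes H^{\bullet+n-3}(\MS_{0,S};\Q)(-1)\ \subset\ \Grav(S)\otimes\Q\ .$$
Choose a retraction for one pair $(S,\Sigma)$ in each isomorphism class, average it over the automorphism group of the pair, and transport it along isomorphisms. We obtain a morphism of $\K$-modules $\pi:\Grav\otimes\Q\to\mathcal{X}$. The induced map \eqref{eq:Theta} is the map of Theorem~\ref{thm:decomposition}, up to shifts, twists, and signs on the K\"unneth components of the target. So it is an isomorphism.

Suppose now that some member of $\K$ is not weakly compatible. Taking a trace, we find that $\K$ contains a quartet $Q$ with its three splits. In a cofree $\K$-cooperad $\mathcal{C}$, the map $\mathcal{C}(Q,\Sigma_Q)\to\bigoplus_{c\in\Sigma_Q}\mathcal{C}(\{c\})$ is surjective. For the gravity cooperad, this is the residue map $H^1(\PP^1\setminus\{0,1,\infty\};\Q)\to\Q^3$, whose source has dimension $2$.
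\end{proof}

\begin{rem}
The degree zero part of the gravity operad is the cyclic Lie operad~\cite{Get}, and the other degrees are negative. Both halves of the proof restrict to degree zero. Hence the Lie operad is free as a $\K$-operad if and only if every member of $\K$ is weakly compatible.
\end{rem}

\subsection{Consequences for the spaces $\MS_{0,S}$}

Let $\Sigma$ be weakly compatible.

\begin{coro}\label{cor:residues}
The ring $H^\bullet(\MS_{0,S})$ is the subring of $H^\bullet(\M_{0,S})$ formed by the classes whose residue along $\M(\{c\})$ vanishes for every $c\in\Sigma$.
\end{coro}

\begin{proof}
Classes that come from $\MS$ have no such residues. Conversely, if all these residues of $\alpha$ vanish, then $\Theta(\alpha)=\Theta(\pi\alpha)$, and so $\alpha=\pi\alpha$.
\end{proof}

\begin{coro}\label{cor:betti}
The space $\MS_{0,S}$ is rationally formal, and its Poincar\'e polynomial is \eqref{eq:poincare}.
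\end{coro}

\begin{proof}
Pure varieties are formal by a theorem of Dupont~\cite{Dup}. The second claim is Lemma~\ref{lem:poincare}.
\end{proof}

For instance, the octahedral system gives $P_6(t)-4t(1+2t)^2=1+5t+10t^2+8t^3$. In general, $b_1(\MS)=\frac{n(n-3)}2-|\Sigma|$. Bandelt and Dress~\cite{BaD} showed that the weakly compatible systems of largest cardinality are the systems $\Sigma(\delta)$. Brown's spaces are therefore exactly the hereditarily pure partial compactifications with $b_1=0$.

\subsection{Canonical cogenerators for polygons}

For polygons, the averaging in the proof of Theorem B can be replaced by a canonical choice. It uses the maps introduced by Brown and Dupont in~\cite[Section 2]{BrD}.

\begin{coro}\label{cor:brown}
The gravity cooperad is canonically cofree on $(S,\delta)\mapsto\det(S)\otimes H^{\bullet+n-3}(\M^\delta_{0,S})(-1)$, as a nonsymmetric cyclic cooperad over $\Z$ and as a dihedral cooperad over $\Z[\frac12]$.
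\end{coro}

\begin{proof}
Let $\Sigma=\Sigma(\delta)$ and orient the polygon. For a vertex $v$ of $\tr\in\Tree(\Sigma)$, the fibers of $S\to E(v)$ are intervals. Let $T_v$ be the set of their first elements. Since $\Sigma(v)=\Sigma_{T_v}$, the maps $f_{T_v}$ define a retraction $r_\tr:\MS\to\MS(\tr)$. We may then take $\widetilde\alpha=r_\tr^*\alpha$ in \eqref{eq:beta}. The classes $\omega_c$ do not depend on any choice, because $H^1(\MS)=0$.

By the triangularity shown in the proof of Theorem~\ref{thm:decomposition}, the classes \eqref{eq:beta} with $\tr\neq\varnothing$ now span a complement of $H^\bullet(\MS)$ in $H^\bullet(\M_{0,S})$. The projection along this complement is a retraction that is natural for isomorphisms of oriented polygons. The mean of the retractions given by the two orientations is natural for all isomorphisms of polygons. In both cases, Theorem~\ref{thm:decomposition} applies.
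\end{proof}

\section{The stable motivic homotopy type}\label{sec:motivic}

The proof of Theorem~\ref{thm:main} only involves products, pullbacks, invertible functions and Gysin sequences. We run it in stable motivic cohomotopy, and combine it with a cancellation lemma to complete the proof of Theorem A. For complements of hyperplane arrangements, a related decomposition of Milnor--Witt motives was obtained by Peng~\cite{Pen}.

\subsection{Free spectra}

Let $F$ be a field. We work in the stable motivic homotopy category $\mathrm{SH}(F)$. For a smooth $F$-variety $Y$, we denote by $Y_+$ the suspension spectrum of $Y$ with a disjoint basepoint. We denote by $\G$ the suspension spectrum of $(\mathbb{G}_m,1)$, which is invertible. We call a spectrum \emph{free} if it is a finite direct sum of smash powers $\G^j$. The graded ring
$$A(Y)=\bigoplus_{j\in\Z}[Y_+,\G^j]$$
is contravariant in $Y$, and an invertible function $u$ defines a class $[u]\in A(Y)$ of degree one.

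Suppose that $F$ is a prime field. By Morel's theorem~\cite{Mor04,Mor12}, the ring $R=A(\operatorname{Spec}F)$ is the Milnor--Witt K-theory of $F$. It is generated by the symbols $[a]$ of degree $1$, for $a\in F^\times$, and by a central element $\eta$ of degree $-1$, subject to
$$[a][1-a]=0\quad(a\neq1)\ ,\qquad[ab]=[a]+[b]+\eta[a][b]\ ,\qquad\eta\,(2+\eta[-1])=0\ .$$
Its degree zero part $R_0$ is central and is the Grothendieck--Witt ring of $F$.

Let $\rk:R\to\Z$ be the ring morphism that kills the generators. For $F=\Q$, let $\sg:R\to\Z$ be the ring morphism that sends $\eta$ to $-2$, and $[a]$ to $1$ if $a<0$ and to $0$ if $a>0$. On $R_0$, these are the rank and the signature, which have the same parity. An element of $R_0$ is nilpotent if its rank vanishes, and also its signature in the case $F=\Q$; see~\cite[Chapter VIII]{Lam} for $F\neq\mathbb{F}_2$, while $R_0=\Z$ for $F=\mathbb{F}_2$. So an element of $R_0$ on which these invariants equal $1$ is invertible.

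\begin{lem}\label{lem:cancellation}
Let $F$ be a prime field. If $P\oplus L'\simeq L$ with $L$ and $L'$ free, then $P$ is free, and is obtained from $L$ by deleting one summand $\G^j$ for each summand $\G^j$ of $L'$.
\end{lem}

\begin{proof}
By induction we may assume that $L'=\G^j$. The inclusion $L'\to L$ is a column $(v_1,\ldots,v_N)$ of homogeneous elements of $R$ that has a left inverse, and $P$ is its cone. It suffices to find an automorphism of $L$ after which some entry of degree zero is invertible.

The ranks of the entries of degree zero are coprime. Acting on these entries by an invertible integer matrix, we may assume that $v_1$ has degree zero and rank $1$. If $F$ is finite, then $v_1$ is invertible. This is also the case if $N=1$, since $R_0$ is commutative. So we assume that $F=\Q$ and $N\geq2$. The integers $s_i=\sg(v_i)$ are coprime, and $s_1$ is odd.

Let $R'\subset R$ be the commutative subring generated by $\eta$ and $[-1]$. In every degree $k$, it contains an element $\varepsilon_k=\eta^m[-1]^{m+k}$, with $m\geq\max(1,-k)$, which satisfies $\rk(\varepsilon_k)=0$ and $\sg(\varepsilon_k)=(-2)^m$. We may add to $v_2$ integer multiples of the elements $\varepsilon_{\deg v_2-\deg v_i}\,v_i$, for $i\geq3$. By the Chinese remainder theorem, applied to the prime factors of the odd number $s_1$, we can thus arrange that $s_1$ and $s_2$ are coprime.

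Put $\varepsilon=\varepsilon_{-\deg v_2}$ and choose integers $\lambda,\mu$ such that $\lambda s_1+\mu\sg(\varepsilon)s_2=1$. Then $\lambda$ is odd. Set
$$x=1+\tfrac{1-\lambda}2\,\eta[-1]\ ,\qquad y=\mu\varepsilon\ .$$
The element $xv_1+yv_2\in R_0$ has rank and signature $1$, so it is invertible. For $i=1,2$, write $v_i$ as a homogeneous polynomial in the generators, and replace each $[a]$ by $[-1]$ if $a<0$ and by $0$ if $a>0$. This gives $v_i'\in R'$ with the same degree and the same values of $\rk$ and $\sg$ as $v_i$. The matrix
$$\begin{pmatrix}x&y\\-v_2'&v_1'\end{pmatrix}$$
has commuting entries, and its determinant lies in $R_0$ and has rank and signature $1$. It is thus an automorphism of the sum of the first two summands of $L$. It replaces $v_1$ by the invertible element $xv_1+yv_2$.
\end{proof}

\subsection{The motivic Gysin sequence}

\begin{lem}\label{lem:motgysin}
Let $Y$ be a smooth $F$-variety, let $u$ be a regular function whose zero scheme is a smooth divisor $Z$, and let $Y'=Y\setminus Z$. Assume that $Z_+$ is free and that $A(Y)\to A(Z)$ is surjective. Then $Y'_+\simeq Y_+\oplus(\G\wedge Z_+)$, and the ring $A(Y')$ is generated by $[u]$ and the image of $A(Y)$.
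\end{lem}

\begin{proof}
Let $i:Z\to Y$ and $j:Y'\to Y$ be the inclusions. The graph $(u,\mathrm{id}):Y\to\A^1\times Y$ is transverse to $\{0\}\times Y$, whose preimage is $Z$. The homotopy purity theorem~\cite[Section 3, Theorem 2.23]{MV} identifies $Y/Y'$ with the Thom space of the normal bundle of $Z$, naturally for transverse maps. We thus get a morphism of distinguished triangles
$$\xymatrix{
\G\wedge Z_+\ar[r]^-{\partial}\ar[d]_{1\wedge i}&Y'_+\ar[r]^-{j}\ar[d]^{(u,j)}&Y_+\ar[d]^{\simeq}\\
\G\wedge Y_+\ar[r]&(\mathbb{G}_m\times Y)_+\ar[r]&(\A^1\times Y)_+\ .
}$$
The first arrow of the bottom row is a section of the projection $(\mathbb{G}_m\times Y)_+\to\G\wedge Y_+$. So the map $\varphi:Y'_+\to\G\wedge Y_+$ induced by $(u,j)$ satisfies $\varphi\,\partial=1\wedge i$.

The components of an isomorphism from $Z_+$ to a sum of powers of $\G$ are elements of $A(Z)$. Extending them to $Y$ gives a retraction $r:Y_+\to Z_+$ of $i$. Then $(1\wedge r)\varphi$ is a retraction of $\partial$, so that
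$$(j,(1\wedge r)\varphi):Y'_+\longrightarrow Y_+\oplus(\G\wedge Z_+)$$
is an isomorphism. In particular, every class in $A(Y')$ is the sum of a class that factors through $j$ and of one that factors through $\varphi$. As $\G$ is invertible, the latter has the form $[u]\cdot j^*\alpha$ with $\alpha\in A(Y)$.
\end{proof}

\subsection{The splitting}

\begin{thm}\label{thm:motivic}
Let $\Sigma$ be weakly compatible and let $b_k$ be the coefficient of $t^k$ in \eqref{eq:poincare}. For every field $F$, we have isomorphisms in $\mathrm{SH}(F)$:
$$(\MS_{0,S})_+\simeq\bigoplus_k(\G^k)^{\oplus b_k}\qquad\text{and}\qquad(\M_{0,S})_+\simeq\bigoplus_{\tr\in\Tree(\Sigma)}\G^{|\tr|}\wedge\MS(\tr)_+\ .$$
\end{thm}

\begin{proof}
By base change we may assume that $F$ is a prime field. Lemmas~\ref{lem:equations} and~\ref{lem:extension} hold over $F$, with the same proofs.

We start with $\Sigma=\varnothing$. The space $\M_{0,n+1}$ is obtained from $\M_{0,n}\times\A^1$ by removing the graphs of $n-1$ functions, and these graphs are disjoint. Remove them one at a time. Each graph is a retract of the space from which it is removed, so Lemma~\ref{lem:motgysin} applies if $(\M_{0,n})_+$ is free. By induction on $n$, the spectrum $(\M_{0,n})_+$ is free, with multiplicities given by $P_n(t)$.

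We now prove by induction on $|S|$ the first isomorphism, together with the following analog of Theorem~\ref{thm:main}\,(b): for $\Sigma'\subset\Sigma$, the ring $A(\M^{\Sigma'})$ is generated by the image of $A(\MS)$ and by the classes $[u_d]$ for $d\in\Sigma\setminus\Sigma'$.

Let $c\in\Sigma$. By induction, the spectra of the two factors of $\MS(c)$ are free. Hence $\MS(c)_+$ is free, and $A(\MS(c))$ is generated by the classes pulled back from the factors. In the notation of Section~\ref{sec:extension}, the ring $A(\M^{\Sigma(v)}_{0,T})$ is generated, again by induction, by the image of $A(\M^{\Sigma_T}_{0,T})$ and by the classes $[u_e]$. The pullbacks of these generators extend to $\MS$ by \eqref{eq:square} and Lemma~\ref{lem:extension}. So $A(\MS)\to A(\MS(c))$ is surjective.

Lemma~\ref{lem:motgysin} now gives the generation statement for $\Sigma'=\Sigma\setminus\{c\}$, hence for all $\Sigma'$. It also gives
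\begin{equation}\label{eq:motsplit}
\M^{\Sigma\setminus\{c\}}_+\simeq\MS_+\oplus(\G\wedge\MS(c)_+)\ .
\end{equation}
By Lemma~\ref{lem:cancellation} and induction on $|\Sigma|$, the spectrum $\MS_+$ is free. Comparing \eqref{eq:motsplit} with \eqref{eq:ses}, we see that its multiplicities satisfy the same recursion as the Betti numbers, with the same initial values. This completes the induction.

Finally, \eqref{eq:motsplit} applied to the factors of the strata shows that the right-hand side of the second isomorphism does not change when a split is removed from $\Sigma$, as in the proof of Theorem~\ref{thm:decomposition}. For $\Sigma=\varnothing$, it equals the left-hand side.
\end{proof}

\begin{coro}\label{cor:realizations}
Let $\Sigma$ be weakly compatible.
\begin{enumerate}
\item Over any field, the integral motive of $\MS$ is $\bigoplus_k\Z(k)[k]^{\oplus b_k}$.
\item The manifold $\MS(\R)$ has $\sum_kb_k$ connected components, and each has the integral homology of a point.
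\end{enumerate}
\end{coro}

\begin{proof}
The functor from $\mathrm{SH}(F)$ to motives is monoidal and sends $\G$ to $\Z(1)[1]$. The real realization functor~\cite{Bac} is monoidal and sends $Y_+$ to the suspension spectrum of $Y(\R)_+$, hence $\G$ to the sphere spectrum.
\end{proof}

\section{Purity without weak compatibility}\label{sec:limits}

We end by examining the hypothesis of Theorem A. We prove Theorem C, and show on an example that it is not enough to test the quartets through a fixed marked point.

\subsection{Independent systems}

\begin{defi}[Independent system]
A split system $\Sigma$ is \emph{independent} if, for every choice of one side in each member of $\Sigma$, the chosen sides have a common point.
\end{defi}

\begin{prop}\label{prop:independent}
If $\Sigma$ is independent, then $\MS$ is pure.
\end{prop}

\begin{proof}
We use induction on $|\Sigma|$. Systems with at most two splits are weakly compatible, so we assume $|\Sigma|\geq3$. Let $c\neq d$ be in $\Sigma$. By independence, there is a quartet with one point in each intersection of a side of $c$ with a side of $d$, and which lies on one side of every other member of $\Sigma$. As in Lemma~\ref{lem:equations}, it gives a regular function $u_{d,c}$ with divisor $\MS(d)$, equal to $1$ on $\MS(c)$.

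Fix $c\in\Sigma$. The members of $\Sigma$ cross pairwise, so $\MS(c)$ is a product of two open moduli spaces. Its cohomology is generated by the classes of the functions $\mathrm{pr}_v^*g$, where $g$ is invertible on a factor $\M_{0,T}$ and $T$ is as in Section~\ref{sec:extension}. The function $f_T^*g$ is invertible on $\M_{0,S}\cup\MS(c)$. Multiplying it by suitable powers of the $u_{d,c}$, we get an invertible function on $\MS$ that extends $\mathrm{pr}_v^*g$. Thus $H^\bullet(\MS)\to H^\bullet(\MS(c))$ is surjective. The divisor $\MS(c)$ is principal, so Lemma~\ref{lem:gysin} embeds $H^\bullet(\MS)$ into $H^\bullet(\M^{\Sigma\setminus\{c\}})$. We conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem C]
(1) Let $\Sigma$ be a split system on $S$. For each choice of one side in every member of $\Sigma$, add a new point to $S$ and place it in the chosen sides. The resulting system is independent, and its trace on $S$ is $\Sigma$. Proposition~\ref{prop:independent} applies.

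(2) Let $p\equiv3\pmod4$ be a large prime and let $S=\mathbb{F}_p$. Let $\Sigma$ consist of the translates of the split that separates the non-zero squares from the other elements. For distinct $a_1,\ldots,a_m$, Weil's estimate shows that the number of $x\in\mathbb{F}_p$ for which $x-a_1,\ldots,x-a_m$ have prescribed non-zero Legendre symbols is $2^{-m}p+O_m(\sqrt p)$; this use of the estimate is due to Graham and Spencer~\cite{GS}. For $p$ large, every $\Sigma'\subset\Sigma$ with at most $m$ elements is therefore independent, and $\M^{\Sigma'}$ is pure.

Let $\rho(a,b)$ be the number of members of $\Sigma$ that separate $a$ from $b$. The maps $x\mapsto sx+a$, with $s$ a non-zero square, preserve $\Sigma$. They act transitively on two-element subsets, because $-1$ is not a square. So $\rho$ is constant on pairs of distinct points. With $N(q)$ as in the proof of Lemma~\ref{lem:quartet}, we get for every quartet
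$$2\,|N(ab|a'b')|-2\,|N(ab'|a'b)|=\rho(a,b')+\rho(a',b)-\rho(a,b)-\rho(a',b')=0\ .$$
By (M2), the orders of any cross-ratio along the divisors $D_c$, for $c\in\Sigma$, thus add up to zero. Since the cross-ratios span $H^1(\M_{0,S})$, the first map in the exact sequence
$$H^1(\M_{0,S};\Q)\xrightarrow{\ \Res\ }\Q(-1)^{\Sigma}\longrightarrow H^2(\MS;\Q)$$
is not surjective. So $H^2(\MS;\Q)$ contains a non-zero class of weight $2$, and $\MS$ is not pure.
\end{proof}

\subsection{Rooted quartets are not enough}

\begin{ex}
Let $S=\{0,1,2,3,4,5\}$, and let $\Sigma$ be the system whose sides not containing $5$ are
$$01\ ,\quad02\ ,\quad012\ ,\quad03\ ,\quad04\ ,\quad034\ .$$
We have $|\Sigma_Q|\leq2$ for every quartet $Q$ containing $5$. There are four compatible pairs and no compatible triple, so the polynomial \eqref{eq:poincare} is
$$P_6-t\,(4P_5+2P_4^2)+4t^2P_4=1+3t+2t^2\ .$$
Now place the marked point $z_5$ at infinity. None of the pairs $13$, $14$, $23$, $24$ is contained in one of the six sides above. So the ratios of $z_1-z_3$, $z_1-z_4$, $z_2-z_3$, $z_2-z_4$ are invertible on $\MS$. They define a dominant map from $\MS$ to the complement of four lines in general position in $\PP^2$. This complement carries three independent logarithmic $2$-forms, whose pullbacks have independent classes on $\M_{0,S}$. Hence $b_2(\MS)\geq3$, and $\MS$ is not pure by Lemma~\ref{lem:poincare}.
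\end{ex}

\end{document}
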